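\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mode}{\operatorname{mode}}

\title{Optimal tail bounds for sums of discrete log-concave\\ random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest possible tails of a sum of independent discrete log-concave random variables with given means. For the lower tail we find the optimal bound. It is attained by geometric summands, except in a window next to the mean. For the upper tail geometric summands are never extremal, and we determine the logarithmic asymptotics of the very small amount by which they fall short. This sharpens the Chernoff-type bounds of Marsiglietti and Melbourne, in both the discrete and the continuous setting.
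\end{abstract}

\section{Introduction}

Many sequences arising in combinatorics and convex geometry are log-concave (see \cite{Huh,Sta}). Once normalized, such a sequence is a probability distribution with exponentially decaying tails. We seek the best tail bounds for a sum of independent variables of this kind when only their means are known.

\begin{definition}
An integer-valued random variable $X$ with mass function $p_X$ is log-concave if its support is an interval of integers and $p_X(j)^2\ge p_X(j-1)p_X(j+1)$ for all $j$. It is log-affine if moreover $p_X(j)$ is proportional to $q^j$ on the support, for some $q>0$.
\end{definition}

Let $\N=\{0,1,\dots\}$, fix $\mu_1\ge\dots\ge\mu_n>1$, and put $\mu=\sum_i\mu_i$. Let $X_1,\dots,X_n$ be independent and log-concave on $\N\setminus\{0\}$ with $\E[X_i]=\mu_i$. Let $Z_1,\dots,Z_n$ be independent geometric variables on $\N\setminus\{0\}$ with the same means, and write $S_n=\sum_iX_i$ and $T_n=\sum_iZ_i$. Marsiglietti and Melbourne \cite[Theorem 3.1]{MM} proved that
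\begin{equation}\label{MM}
\P(S_n\ge t\mu)\le e^{-\frac{\mu}{\mu_1}(t-1-\log t)}\quad(t\ge1),\qquad
\P(S_n\le t\mu)\le e^{-\frac{\mu}{\mu_1}(t-1-\log t)}\quad(t\le1),
\end{equation}
which Janson \cite{Jan} had shown for $T_n$. We study the optimal form of these inequalities.

\begin{definition}
For an integer $k$, let $L(k)=\sup\P(S_n\le k)$ and $U(k)=\sup\P(S_n\ge k)$, where the suprema run over all $X_1,\dots,X_n$ as above.
\end{definition}

The proof of \eqref{MM} rests on the domination of $X_i$ by $Z_i$ in the convex order. This suggests that $L$ and $U$ might be the tails of $T_n$, but it cannot decide the question, because indicators are not convex. We obtain the following answers.

\begin{enumerate}
\item For $k\le\mu-\mu_1+1$ one has $L(k)=\P(T_n\le k)$, and this range is optimal.
\item For every $k$, $L(k)$ is a maximum over an explicit finite family. When the means are integers, it suffices to make the $j$ summands of largest mean geometric and the others constant, and to choose the best $j$.
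\item With $u=\P(T_n\ge k)$ and $k>n$, one always has $U(k)>u$. However, $U(k)/u-1$ is exponentially small in $(k-\mu)/\mu_1$, and the sharp inequality $U(k)\le u/(1-u)$ holds once $u$ is below an absolute constant. We also find $\log(U(k)-u)$ asymptotically as $u\to0$, uniformly in all the data.
\end{enumerate}

The absolute constants in the third item are not computed, and we have no closed formula for $U(k)$.

For one continuous summand, sharp bounds in terms of truncated exponential laws go back to Barlow and Marshall \cite{BM}. Barlow and Proschan \cite{BP} compare lower tails of sums with those of exponential sums, but only at levels below the mean of a single summand. Recent exact results treat one variable, with given mean and variance \cite{GZ,Pin} or near its mean \cite{AKKP,AAMM}. Our first item is an analogue of Hoeffding's theorem on Bernoulli sums \cite{Hoe}. The second has the shape of Samuels' conjecture \cite{Sam} on upper tails of arbitrary non-negative summands, recently proved by Ling \cite{Ling}.

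Our starting point is the discrete localization theorem of \cite{MM2}. We then read the effect of modifying a summand from the mode of an auxiliary sum, an idea developed for weighted sums of gamma variables in \cite{BDHP,SB} (see also \cite{Hal}). This calls for estimates of the mode in the spirit of Darroch's rule \cite{Dar}.

Section \ref{sec:back} contains the reduction to log-affine laws and the estimates of the mode. Sections \ref{sec:lower} and \ref{sec:upper} treat the lower and the upper tail. Section \ref{sec:nb} gives bounds in the two parameters of \eqref{MM}, and Section \ref{sec:cont} passes to the continuous setting.

\section{Background on Extremal Distributions}\label{sec:back}

\subsection{Notation and known facts}

Summands are always independent, and $C$ denotes an absolute constant that may change from line to line. We write $G_c$ for a geometric variable on $\N$ and $B_c$ for a Bernoulli variable, each of mean $c$. With $w=z-1$, their generating functions are $g_c=1/(1-cw)$ and $1+cw$. We put $\nabla p(j)=p(j)-p(j-1)$. Dividing by $1-z$ and comparing coefficients shows that
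\begin{equation}\label{gf}
\E[z^{W'}]-\E[z^{W}]=\kappa w^2\,\E[z^Y]\quad\Longrightarrow\quad
\P(W'\le k)-\P(W\le k)=\kappa\nabla p_Y(k).
\end{equation}

Sums of log-concave variables are log-concave. If $X$ is log-concave on $\N$ with mean $m$, then by \cite{Whi} or \cite[Theorem 2.3]{MM},
\begin{equation}\label{cx}
\E[\varphi(X)]\le\E[\varphi(G_m)]\quad\text{for convex }\varphi,\qquad\text{so}\quad\Var(X)\le m(1+m).
\end{equation}
By \cite[Theorem 1.1]{BMM},
\begin{equation}\label{max}
(1+12\Var(X))^{-1/2}\le\|p_X\|_\infty\le\Var(X)^{-1/2}.
\end{equation}
Define $\tau\ge0$ on the support of $X$ by $\tau(j)p_X(j)=\E[(X-m)1_{X>j}]$. Summation by parts gives
\begin{equation}\label{cov}
\Cov(X,\varphi(X))=\E[\tau(X)(\varphi(X+1)-\varphi(X))].
\end{equation}
For $X=G_m$ one has $\tau(j)=m(j+1)$.

For log-concave $W$, let $\mode(W)$ be the largest mode. Then $\nabla p_W(j)\ge0$ for $j\le\mode(W)$. For $j>\mode(W)$ we have $\nabla p_W(j)\le0$, strictly if $p_W(j-1)>0$. Comparing the ratios $p_W(j-l)/p_W(j)$ with those at the mode gives
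\begin{equation}\label{left}
\P(W\le j)\le p_W(j)/\|p_W\|_\infty,\qquad j\le\mode(W).
\end{equation}
The likelihood ratio order is preserved by adding a log-concave variable \cite[Section 1.C]{SS}, and it orders the largest modes. Hence the mode of a log-concave sum does not decrease when we add a non-negative log-concave summand or raise the mean of a geometric summand. Adding a Bernoulli summand raises it by at most $1$.

Unless stated otherwise, in proofs we subtract $1$ from every summand and $n$ from $k$. Thus $X_i$ lives on $\N$ with mean $m_i=\mu_i-1$, and the two sums become $S=\sum_iX_i$ and $T=\sum_iG_{m_i}$. To \emph{tilt} a law is to multiply its mass function by $\theta^j$ and normalize.

\subsection{Reduction to log-affine laws}

\begin{lemma}\label{foc}
Let $m>0$ and $\varphi\colon\Z\to[0,1]$. Among log-concave laws on $\N$ with mean $m$, the maximum of $\E[\varphi(X)]$ is attained at a log-affine law. Let $X$ be a non-constant log-affine maximizer with support $\{j:a\le j<b\}$, $b\le\infty$, and put
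\[
\beta=\frac{\Cov(X,\varphi(X))}{\Var(X)},\qquad D(j)=\varphi(j)-\E[\varphi(X)]-\beta(j-m).
\]
Then $\E[D(X)]=\E[XD(X)]=0$, and
\begin{equation}\label{signs}
D(a)\ge0,\qquad D(a-1)\le0\ \text{ if }a\ge1,\qquad D(b-1)\ge0\ge D(b)\ \text{ if }b<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cx} the class is compact in total variation. By \cite[Section 2]{MM2}, the extreme points of the convex hull of the log-concave laws on $\{0,\dots,N\}$ with $\E[X-m]\ge0$ are log-affine. The condition $\E[X]=m$ cuts out a face of this hull, so the first claim holds for laws on $\{0,\dots,N\}$. Any law in the class is a limit of its truncations, tilted to have mean $m$, and limits of log-affine laws are log-affine. The first claim follows.

The orthogonality relations hold by the choice of $\beta$. Now remove mass $\varepsilon$ at an endpoint $j$ of the support, or add mass $\varepsilon$ at a point $j\in\N$ adjacent to it, and tilt to restore the mean. For small $\varepsilon$ the new law $Y$ is log-concave. By orthogonality, $\E[\varphi(Y)]-\E[\varphi(X)]=\E[D(Y)]$ equals $-\varepsilon D(j)+o(\varepsilon)$ in the first case and $\varepsilon D(j)+o(\varepsilon)$ in the second. This gives \eqref{signs}.
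\end{proof}

By compactness $L(k)$ and $U(k)$ are attained. Applying the lemma to one summand at a time, we see that they are attained by log-affine summands.

\subsection{Location of the mode}

\begin{lemma}\label{mode1}
Let $W$ be a sum of an integer, Bernoulli variables, and geometric variables with means at most $M$. Then $\lfloor\E[W]-M\rfloor\le\mode(W)\le\E[W]+1$.
\end{lemma}

\begin{proof}
For a non-constant summand of variance $\sigma_i^2$, let $W_i$ be $W$ with a further copy of that summand if it is geometric, and $W$ without it if it is Bernoulli. We have
\[
\frac{zg_c'}{g_c}-c=c(1+c)wg_c,\qquad \frac{cz}{1+cw}-c=\frac{c(1-c)w}{1+cw}.
\]
Logarithmic differentiation of $\E[z^W]$ therefore gives the zero-bias identity (compare \cite{GR})
\begin{equation}\label{zb}
(\E[W]-l)\,p_W(l)=\sum_i\sigma_i^2\,\nabla p_{W_i}(l).
\end{equation}
Take $l=\lfloor\E[W]\rfloor+1$. If $p_W(l)=0$, then $\mode(W)<l$. Otherwise some $\nabla p_{W_i}(l)$ is negative, and $\mode(W)\le\mode(W_i)+1\le l$.

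Next let $V$ be $W$ without its geometric summand of largest mean, if there is one, and let $l=\lfloor\E[V]\rfloor$. We show $\mode(W)\ge l$, and may assume $l>\min V$. By \eqref{zb} for $V$, some $\nabla p_{V_i}(l)$ is non-negative. Since $l-1$ lies in the support of $V_i$, we get $l\le\mode(V_i)\le\mode(W)$.
\end{proof}

\begin{lemma}\label{mode2}
Let $W$ be a sum of log-affine variables on $\N$ with means at most $M$. Then $\mode(W)\le\E[W]+5(1+M)$.
\end{lemma}

\begin{proof}
We may assume that each summand is non-constant with support starting at $0$, and that $x=\mode(W)\ge1$. Tilting all summands by a common $\theta\le1$ lowers their means, so we may also assume $p_W(x)=p_W(x-1)$. Fix a summand $X$ with mean $m$ and masses $P_j\propto q^j$, $0\le j<b$. Put
\[
h(j)=p_{W-X}(x-j)/p_W(x),\qquad\alpha=\E[Xh(X)],\qquad d=\alpha-\E[Xh(X+1)].
\]
Then $\alpha=\E[X\mid W=x]$ and $\alpha-d=\E[X\mid W=x-1]$. Over all summands, the $\alpha$'s add up to $x$ and the $d$'s to $1$. It thus suffices to prove $d\ge0$ and $\alpha-m\le5(1+m)d$.

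The function $\delta(j)=h(j+1)-h(j)$ is first non-negative and then non-positive, and $\E[\delta(X)]=0$. Hence $\E[\psi(X)\delta(X)]\le0$ for non-decreasing $\psi$. In particular $d=-\E[X\delta(X)]\ge0$. By \eqref{cov}, $\alpha-m=\E[\tau(X)\delta(X)]$. If $b=\infty$, then $\tau$ is increasing and $\alpha\le m$. So assume $b<\infty$ and $\alpha>m$. Note that for $q<1$,
\begin{equation}\label{P0}
\frac{1-e^{-b(1-q)}}{1-q}\le\frac1{P_0}\le2(1+m),
\end{equation}
where the second inequality follows from $\P(X+1\le y)\le yP_0$.

\emph{Case $b(1-q)\le2$.} Here $b\le5(1+m)$, by \eqref{P0} if $q<1$, and because $b\le2m+1$ if $q\ge1$. For $j\le b-2$,
\[
\tau(j)-\tau(j+1)=(1-1/q)\tau(j)+j+1-m\le b.
\]
This is clear for $q\le1$, and for $q>1$ it follows from $\tau(j)=\sum_{l=0}^j(m-l)q^{l-j}\le m/(1-1/q)$. Taking $\psi(j)=\tau(j)+bj$ gives $\alpha-m\le bd$.

\emph{Case $b(1-q)>2$.} The log-concave law $\pi(j)=P_jh(j)$ has mean $\alpha$. Put $A=\pi(0)$. Sum the relation $\pi(j+1)=qP_jh(j+1)$, $j\le b-2$, against $1$ and against $j+1$. This gives $A=1-q+qP_{b-1}h(b)\ge1-q$ and $(1-q)\alpha+qd=q-b(A-1+q)$. Subtracting the same identity for $h\equiv1$,
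\begin{equation}\label{ident}
(1-q)(\alpha-m)+qd=b(P_0-A).
\end{equation}
Let $Y_\theta$ have masses proportional to $e^{\theta j}$, $0\le j<b$. A log-concave law on this set with the same atom at $0$ crosses the law of $Y_\theta$ at most once, from above, so its mean is at most $\E[Y_\theta]$. The same comparison with a geometric law gives $1+\E[Y_\theta]\le1/\P(Y_\theta=0)$. With \eqref{cx},
\[
\frac{d}{d\theta}\E[Y_\theta]=\Var(Y_\theta)\le\frac{\E[Y_\theta]}{\P(Y_\theta=0)}=\frac d{d\theta}\,\frac1{\P(Y_\theta=0)}.
\]
Choose $\theta$ with $\P(Y_\theta=0)=A$. Then $\E[Y_\theta]\ge\alpha>m$, so $e^\theta>q$. Integrating from $\log q$,
\[
\alpha-m\le\frac1A-\frac1{P_0}\le\frac{P_0-A}{(1-q)^2}.
\]
Now \eqref{ident} yields $qd\ge(1-q)(b(1-q)-1)(\alpha-m)$. By \eqref{P0}, $\alpha-m\le d/(1-q)\le3(1+m)d$.
\end{proof}

\section{Lower Tails}\label{sec:lower}

Our first main result gives the optimal form of the second inequality in \eqref{MM}.

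\begin{theorem}\label{lower}
Let $k$ be an integer.
\begin{enumerate}
\item[(i)] If $k\le\mu-\mu_1+1$, then $L(k)=\P(T_n\le k)$.
\item[(ii)] If $\mu_1,\dots,\mu_n$ are integers and $k<\mu$, then
\[
L(k)=\max_{1\le j\le n}\P(Z_1+\dots+Z_j+\mu_{j+1}+\dots+\mu_n\le k).
\]
\end{enumerate}
\end{theorem}

For integer means and $k\ge\mu$, constants give $L(k)=1$, so (ii) settles the whole range. For arbitrary means and levels, the next proposition expresses $L(k)$ as a finite maximum. We state it in the shifted notation.

\begin{proposition}\label{finite}
The supremum of $\P(S\le k)$ is attained with each $X_i$ equal either to $a_i+G_{m_i-a_i}$, for an integer $0\le a_i\le m_i$, or to $\lfloor m_i\rfloor+B_{m_i-\lfloor m_i\rfloor}$.
\end{proposition}

\begin{proof}
Take log-affine maximizers and treat them in turn. For $X=X_i$, apply Lemma \ref{foc} with $R=S-X$ and $\varphi(j)=\P(R\le k-j)$. If $X$ is constant or $b=\infty$, it has the first form. Otherwise consider $D(j+1)-D(j)=-p_R(k-j)-\beta$. The set where this is non-positive is an interval, and it contains $b-1$ by \eqref{signs}. So on $(-\infty,b]$ the function $D$ first increases and then does not increase. As $D(b-1)\ge0$, there is a half-integer $y$ with $D(j)(j-y)\ge0$ on the support. Since $\E[D(X)(X-y)]=0$, the function $D$ vanishes there. Thus $\varphi$ is affine on the support, and $X$ may be replaced by the second form.
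\end{proof}

For part (ii) we need a third-order property of geometric sums.

\begin{lemma}\label{concave}
Let $P$ be the mass function of $G_{d_1}+\dots+G_{d_s}$, where $s\ge2$, $d_1\ge\dots\ge d_s\ge0$ and $d_{s-1}>0$. Put $r=d_s/(1+d_s)$. Then $H_l=P_{l-1}/(P_l-rP_{l-1})$ is a concave function of $l\in\N$, with $H_0=0$.
\end{lemma}

\begin{proof}
Let $p$ be the mass function of the first $s-1$ summands, so that $P_l-rP_{l-1}=(1-r)p_l>0$. By continuity we may assume the means distinct. The sequence $K_l=p_{l-1}/(p_l-rp_{l-1})$ is concave. Indeed, for $s=2$ it vanishes at $0$ and is a positive constant afterwards. For $s>2$ it equals $H'_l/(1+(r'-r)H'_l)$, where $H'$ and $r'>r$ belong to the first $s-1$ summands, and $H'$ is concave by induction.

Put $\delta_l=H_l-H_{l-1}$. From $H_lp_l=(1+rH_{l-1})p_{l-1}$ we get $K_l=H_l/(1-r\delta_l)$ for $l\ge1$, with positive denominator. Suppose that $l\ge1$ is the first index with $\delta_{l+1}>\delta_l$. Then $K_{l\pm1}\ge H_{l\pm1}/(1-r\delta_l)$, so
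\[
K_{l+1}-2K_l+K_{l-1}\ge\frac{\delta_{l+1}-\delta_l}{1-r\delta_l}>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We use the identities
\begin{equation}\label{moves}
g_c-(1+cw)=c^2w^2g_c,\qquad g_c-zg_{c-1}=c\,w^2g_cg_{c-1}\quad(c\ge1).
\end{equation}
Let $S'$ be the sum after a replacement. By \eqref{gf}, replacing $B_c$ by $G_c$ changes $\P(S\le k)$ by $c^2\nabla p_{S'}(k)$. Replacing $1+G_{c-1}$ by $G_c$ changes it by $c\nabla p_{S'+G_{c-1}}(k)$.

(i) The hypothesis reads $k\le\E[S]-m_1$. Start from the maximizer of Proposition \ref{finite}. Finitely many such replacements lead to $T$, and by Lemma \ref{mode1} none of them lowers the probability.

(ii) We may assume $0\le k\le\E[S]-1$. By Proposition \ref{finite} there are maximizers $S=a+V$ with $V=\sum_iG_{c_i}$ and integers $0\le c_i\le m_i$. Choose one with $\sum_ic_i$ largest. Since the $m_i$ are ordered, we may arrange $c_1\ge\dots\ge c_n$. The maximum is positive, so $\kappa=k-a$ satisfies $0\le\kappa\le\E[V]-1$. Let $c=c_j$ be the last non-zero $c_i$. Lowering $c_j$ by one cannot raise the probability, hence $\kappa\le\mode(V+G_{c-1})$. We claim that
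\begin{equation}\label{claim}
\kappa+1\le\mode(V+G_{c+1}).
\end{equation}
Granting this, suppose $c_i<m_i$ for some $i\le j$. Raising $c_i$ by one changes the probability by $(c_i+1)\nabla p_{V+G_{c_i+1}}(\kappa+1)$, which is non-negative because $c_i\ge c$. This contradicts the choice of the maximizer. So $c_i=m_i$ for all $i\le j$, which proves (ii).

It remains to prove \eqref{claim}. By Lemma \ref{mode1}, its right side is at least $\E[V]$ if $c_1\le c+1$, and at least $2c+1\ge c+2$ otherwise. We may therefore assume $\kappa\ge c+2$. Let $P$ be the mass function of $V+G_{c+1}+G_{c-1}$. Then $V+G_{c\pm1}$ has mass function $P+(c\mp1)\nabla P$. Write
\[
\frac{P_\kappa}{P_{\kappa-1}}=1+x,\qquad\frac{P_{\kappa-1}}{P_{\kappa-2}}=1+y,\qquad h_l=\frac{P_{l-1}}{cP_l-(c-1)P_{l-1}}.
\]
From $\kappa\le\mode(V+G_{c-1})$ we obtain $y\ge0$ and
\begin{equation}\label{hyp}
(c+2)x\ge\frac{(c+1)y}{1+y}.
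\end{equation}
The claim is equivalent to $h_{\kappa+1}\le(1+x)h_\kappa$, and $h$ is concave with $h_0=0$ by Lemma \ref{concave}.

If $cy>1$, then \eqref{hyp} gives $x>1/(c+2)\ge1/\kappa$, and concavity gives $h_{\kappa+1}\le(1+1/\kappa)h_\kappa$. If $cy\le1$, then $(c+1)(c+1+cy)\ge c(c+2)(1+y)$, so \eqref{hyp} gives $x(c+1+cy)\ge cy$. As $h_\kappa=1/(1+cx)$ and $h_{\kappa-1}=1/(1+cy)$, this says $h_{\kappa-1}\ge(1-x)h_\kappa$. Hence $h_{\kappa+1}\le2h_\kappa-h_{\kappa-1}\le(1+x)h_\kappa$.
\end{proof}

\begin{remark}
The range in (i) cannot be enlarged by any positive amount. In the shifted notation take $m_1=m_2=m\notin\N$, $m_3=\varepsilon$ and $k=\lceil m\rceil$. Since $\nabla p_{G_m+G'_m}(k)<0$, for small $\varepsilon$ replacing $G_\varepsilon$ by $B_\varepsilon$ raises $\P(T\le k)$. Yet $k$ exceeds $\E[T]-m_1$ by less than $\lceil m\rceil-m$, which can be arbitrarily small.
\end{remark}

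\section{Upper Tails}\label{sec:upper}

Our second main result concerns the first inequality in \eqref{MM}.

\begin{theorem}\label{upper}
There are absolute constants $C,u_0>0$ with the following properties. Let $k>n$ be an integer and $u=\P(T_n\ge k)$.
\begin{enumerate}
\item[(i)] We have $u<U(k)\le\min\big\{e,\ 1+Ce^{-(k-\mu)/(2\mu_1)}\big\}\,u$.
\item[(ii)] If $u\le u_0$, then $U(k)\le u/(1-u)$.
\item[(iii)] Let $\omega=\P(T_n+Z_1'=k)$, where $Z_1'$ is an independent copy of $Z_1$. As $u\to0$,
\[
U(k)=u+\Big(1-\frac1{\mu_1}\Big)^{(1+o(1))/\omega},
\]
uniformly in $n$, in the means, and in $k\ge n+2$.
\end{enumerate}
\end{theorem}

The factor $e$ is optimal, as a constant summand with $n=1$ and $k=\mu_1\to\infty$ shows. That part of (i) is only a combination of \eqref{cx} with an argument of Bentkus \cite{Ben}. Equality holds in (ii) for $n=1$, $k=2$, $\mu_1\le2$, so the function $u/(1-u)$ cannot be lowered at any point. To see the scale in (iii), take $n=1$, $\mu_1$ very large and $k=t\mu_1$. Then $u$ is about $e^{-t}$, while $U(k)-u$ is about $\exp(-e^t/t)$.

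From now on $X_1,\dots,X_n$ are log-affine maximizers, $U=\P(S\ge k)$ and $f=p_S$. We put
\[
R_i=S-X_i,\qquad\varphi_i(j)=\P(R_i\ge k-j),\qquad\gamma_i(j)=\varphi_i(j+1)-\varphi_i(j)=p_{R_i}(k-1-j).
\]
Thus $\E[\gamma_i(X_i)]=f(k-1)$ and $\E[\gamma_i(X_i-1)]=f(k)$. Let $q_i$ and $\sigma_i^2$ be the ratio and the variance of $X_i$, and let $a_i,b_i,\beta_i,D_i$ be as in Lemma \ref{foc}. Finally put $r_i=m_i/(1+m_i)$ and $v_i=m_i(1+m_i)$. We drop the index $i$ when it is fixed.

\begin{lemma}\label{structure}
If $X_i$ is non-constant, then $f(k-1)\le\beta_i$. If $f(k)<f(k-1)$, then every $X_i$ is non-constant, $a_i=0$, and
\begin{equation}\label{betaup}
\beta_im_i\le\E[X_i\gamma_i(X_i-1)].
\end{equation}
If in addition $b_i<\infty$, then $\gamma_i(b_i-1)\le\beta_i$ and $b_i\ge k-\mode(R_i)$.
\end{lemma}

\begin{proof}
Let $P=p_X$, and omit the terms involving $b$ when $b=\infty$. Orthogonality and $P_{j+1}=qP_j$ give
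\begin{align*}
f(k-1)-\beta&=\E[D(X+1)]=-P_aD(a)/q+P_{b-1}D(b),\\
f(k)-\beta&=-\E[D(X-1)]=-P_aD(a-1)+qP_{b-1}D(b-1).
\end{align*}
By \eqref{signs}, $f(k-1)\le\beta$, and $\beta\le f(k)$ if $a\ge1$. If $X$ is constant, moving a small mass to both neighbours shows that $f(k-1)\le f(k)$. Hence $f(k)<f(k-1)$ forces $X$ to be non-constant with $a=0$. In that case
\[
\E[X\gamma(X-1)]-\beta m=-\E[XD(X-1)]=bqP_{b-1}D(b-1)\ge0.
\]
If $b<\infty$, then $\gamma(b-1)-\beta=D(b)-D(b-1)\le0$. By \eqref{cov}, the positive number $\beta$ is an average of $\gamma(0),\dots,\gamma(b-2)$. If $k-b>\mode(R)$, then $\gamma(b-1)$ would be strictly larger than this average, which is impossible.
\end{proof}

\begin{lemma}\label{trunc}
Let $X$ have masses proportional to $q^j$, $0\le j<b$, with mean $m$ and variance $\sigma^2$. Put $r=m/(1+m)$. If $q\le1$, then $m(1+m)\le7\sigma^2$. If $q\ge1$, then $b-1-m\le\min\{m,\sqrt3\,\sigma\}$. If $3(1+m)\le b<\infty$, then
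\[
d_{TV}(X,G_m)\le16\,\frac b{1+m}\,r^b.
\]
\end{lemma}

\begin{proof}
A variable $Y$ on $\N$ with non-increasing mass function is a mixture of uniform laws on sets $\{0,\dots,N\}$. Hence $\E[Y^2]\ge\frac43\E[Y]^2$, that is, $\E[Y]^2\le3\Var(Y)$. Apply this to $X$ or to $b-1-X$. Together with $m\le\E[X^2]$, this gives the first two claims.

For the third, note that $q<1$ and $r^b\le e^{-b/(1+m)}$. The law of $G_m$ conditioned on $G_m<b$ is at distance $r^b$ from $G_m$. Its mean is $m-\delta$, where $\delta=br^b/(1-r^b)\le(1+m)/2$. Tilt it continuously into the law of $X$. At an intermediate law $Y$ with mean $m'$, the speed in total variation is $\frac12\E|Y-m'|\le m'$, while the mean grows at speed $\Var(Y)\ge m'(1+m')/7$. So the distance travelled is at most $7\delta/(1+m-\delta)\le15br^b/(1+m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
\emph{Step 1: the factor $e$.} The tail of $T$ is log-concave, so for some $\theta>0$ we have $\P(T>y)\le ue^{-\theta(y-k)}$ for all real $y$. By Markov's inequality and \eqref{cx},
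\[
U\le\theta\,\E[(S-k+1/\theta)_+]\le\theta\,\E[(T-k+1/\theta)_+]\le eu.
\]
For $k=1$, part (ii) follows from $U\le\sum_im_i\le\prod_i(1+m_i)-1=u/(1-u)$.

In Steps 2 to 6 we assume $k\ge2$, and all asymptotic statements refer to an arbitrary sequence of instances with $u\to0$. They are uniform in $i$.

\emph{Step 2: the level lies beyond the mode.} Let $G_i'$ be an independent copy of $G_{m_i}$. Differentiating the generating function gives $j\,p_T(j)=\sum_im_i\P(T+G_i'=j-1)$. With $y=\P(T\ge k-1)$, this yields $y\,\E[T]\le\E[T1_{T\ge k}]$. Now $\E[T^2]\le\E[T]+2\E[T]^2$ and $y\le\E[T]$, so the Cauchy--Schwarz inequality gives $y^3\le3u$. By Step 1, $f(k-1)\le ey=o(1)$.

Lemma \ref{structure} gives
\[
f(k-1)\Var(S)\le\sum_i\beta_i\sigma_i^2=\Cov(S,1_{S\ge k})\le\sqrt{U\Var(S)}.
\]
Hence, by \eqref{max},
\[
\eta:=\frac{f(k-1)}{\|f\|_\infty}\le\sqrt{f(k-1)^2+12U}=o(1).
\]
Since $\P(S\le k-1)\to1$, \eqref{left} forces $k-1>\mode(S)$. Also $f(k-1)>0$, because $0<U<1$. So $f(k)<f(k-1)$, and all of Lemma \ref{structure} applies.

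\emph{Step 3: the truncation points are large.} If $m\ge1/2$, then $\E[X^2]\le4m^2$. If $m<1/2$, then $q\le2m$, $\E[(X+1)^2]\le3$, and $\E[X\gamma(X-1)]\le q\,\E[(X+1)\gamma(X)]$. In both cases \eqref{betaup} and the Cauchy--Schwarz inequality give
\[
\beta\le4\sqrt{\|\gamma\|_\infty f(k-1)}\le4\sqrt\eta\,\|\gamma\|_\infty,
\]
where we used $\|f\|_\infty\le\|\gamma\|_\infty$. In particular $\beta=o(1)$.

Let $I=\{i:b_i<\infty\}$. The remaining summands are geometric. For $i\in I$, Lemma \ref{structure} and \eqref{left} give
\[
1-\varphi(b)\le\P(R\le k-b)\le\gamma(b-1)/\|\gamma\|_\infty=o(1).
\]
The inequality $D(b)\le0$ now reads
\begin{equation}\label{blarge}
\beta_i(b_i-m_i)\ge\varphi_i(b_i)-U=1-o(1).
\end{equation}
Bessel's inequality gives $\sum_i\beta_i^2\sigma_i^2\le U$. Thus $(b_i-1-m_i)/\sigma_i\to\infty$, and Lemma \ref{trunc} shows that $q_i<1$ and $v_i\le7\sigma_i^2$. Consequently, for $i\in I$,
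\begin{equation}\label{bessel}
\sum_{l\in I}\beta_l^2v_l\le7U,\qquad\beta_i(1+m_i)=o(1),\qquad\frac{b_i}{1+m_i}\to\infty.
\end{equation}

\emph{Step 4: proof of (ii).} Let $\Delta=\sum_{i\in I}d_{TV}(X_i,G_{m_i})$, so that $U-u\le\Delta$. We may assume $I\ne\emptyset$. Put $\rho_i=\log(1/r_i)\ge1/(1+m_i)$. Since $b\to\infty$ and $\rho b\to\infty$,
\[
\frac b{1+m}r^b=\frac v{b^2}\Big(\frac b{1+m}\Big)^3r^{b-1}\le\frac v{b^2}\,r^{(1-o(1))b},
\qquad\text{and}\qquad r^{(1-o(1))b}=o\Big(\frac v{b^2}\Big).
\]
Let $i\in I$ maximize $r_i^{b_i}$. Lemma \ref{trunc}, \eqref{blarge} and \eqref{bessel} give
\begin{equation}\label{Delta}
U-u\le\Delta\le CU\,r_i^{(1-o(1))b_i}=o(Uv_i\beta_i^2)=o(u^2).
\end{equation}
This proves (ii).

\emph{Step 5: the upper bound in (iii).} Keep this index $i$. For each $l$ put $\omega_l=\P(T+G_l'=k-1)$, so that $\omega_1=\omega$. By \eqref{cov}, $\omega_lv_l=\Cov(G_{m_l},1_{T\ge k})$. Couple the vectors $(X_l)$ and $(G_{m_l})$ so that they differ with probability at most $\Delta$. The fourth central moment of $G_{m_i}$ is $v_i+9v_i^2$. The Cauchy--Schwarz inequality, \eqref{Delta} and \eqref{bessel} give
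\[
\beta_i\sigma_i^2-\omega_iv_i\le2\sqrt{v_i\Delta}=o(\beta_iv_i),\qquad
v_i-\sigma_i^2\le\sqrt{(v_i+9v_i^2)\Delta}=o(v_i).
\]
Hence $\beta_i\le(1+o(1))\omega_i$. Moreover
\[
\frac{\omega_i}{\rho_i}=\frac1{(1+m_i)\log(1+1/m_i)}\sum_{j\ge0}r_i^j\,p_T(k-1-j),
\]
and both factors increase with $m_i$. So $\omega_i/\rho_i\le\omega/\rho_1$. With \eqref{blarge} this gives $\rho_ib_i\ge(1-o(1))\rho_1/\omega$, and \eqref{Delta} yields $U-u\le r_1^{(1-o(1))/\omega}$.

\emph{Step 6: the lower bound in (iii).} Let $b/(1+m_1)$ be large. Conditioned on being less than $b$, the variable $G_{m'}$ has mean $m'-bq^b/(1-q^b)$, where $q=m'/(1+m')$. By continuity this mean equals $m_1$ for some $m'>m_1$, and $(1+m')/(1+m_1)\to1$ as $b/(1+m_1)\to\infty$. Use this conditioned variable in place of $G_{m_1}$ in $T$.

Since $g_{m'}-g_{m_1}=(m'-m_1)wg_{m'}g_{m_1}$, replacing $G_{m_1}$ by $G_{m'}$ raises $\P(T\ge k)$ by
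\[
(m'-m_1)\,\P(T+G_{m'}=k-1)\ge bq^b\,\frac{1+m_1}{1+m'}\,\omega.
\]
The conditioning lowers it by at most $q^b$. Therefore
\begin{equation}\label{gain}
U-u\ge q^b\Big(\frac{1+m_1}{1+m'}\,b\,\omega-1\Big),\qquad q>r_1.
\end{equation}
This bound holds for any fixed instance with $k\ge1$, and taking $b$ large shows that $U>u$.

Along our sequence, $\omega^2v_1\le u$ by the Cauchy--Schwarz inequality, and $\omega\le\P(T\ge k-1)+m_1$. Hence $\omega^3\le o(1)+u$, and then $\omega(1+m_1)\to0$. For fixed $\varepsilon>0$, take $b=\lceil(1+\varepsilon)/\omega\rceil$ in \eqref{gain}. This gives $U-u\ge\frac\varepsilon2r_1^b=r_1^{(1+\varepsilon+o(1))/\omega}$, and (iii) follows.

\emph{Step 7: the rest of (i).} Put $s=k-\E[S]$. By Step 1 we may assume $s\ge K\mu_1$, for a large absolute constant $K$. Lemma \ref{mode2} gives $k-1>\mode(S)$, so $f(k)<f(k-1)$. Lemmas \ref{structure} and \ref{mode2} then give $a_i=0$ and $b_i\ge s-5\mu_1$ for all $i$. Also $r_i\le e^{-1/\mu_1}$. By \eqref{Delta}, there is an absolute $u_1>0$ such that $U-u\le Cue^{-s/(2\mu_1)}$ whenever $u\le u_1$.

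Suppose now that $u>u_1$, and let $\bar v=\sum_iv_i$. For $K$ large enough, Chebyshev's inequality gives $\bar v\ge u_1s^2\ge100\mu_1^2$, and Lemma \ref{trunc} gives $q_i<1$ and $\sigma_i^2\ge v_i/7$. Replace the $X_i$ by the $G_{m_i}$ one at a time. Let $R$ be the sum of the other current summands when $X_i$ is replaced. Summing by parts twice, the probability decreases by
\[
\sum_{j\ge1}\nabla p_R(k-j)\,\big(\E[(G_{m_i}-j)_+]-\E[(X_i-j)_+]\big).
\]
The second factor lies in $[0,m_ir_i^j]$ by \eqref{cx}. The first is non-positive for $j<s-5\mu_1$ by Lemma \ref{mode2}. So the decrease is at most $\|\nabla p_R\|_\infty v_ie^{5-s/\mu_1}$.

Since every $v_l$ is at most $\bar v/100$, we can split $R=R'+R''$ into two sums of variance at least $\bar v/21$. By unimodality and \eqref{max},
\[
\|\nabla p_R\|_\infty\le\|\nabla p_{R'}\|_1\|p_{R''}\|_\infty=2\|p_{R'}\|_\infty\|p_{R''}\|_\infty\le42/\bar v.
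\]
Summing over $i$ gives $U-u\le42e^{5-s/\mu_1}\le Cue^{-s/\mu_1}$.
\end{proof}

\begin{remark}
Necessarily $u_0\le1/4$. In the shifted notation take $n=1$, $k=2$, and $X$ log-affine on $\{0,1,2\}$ with mean $m$. At $m=1$ we have $u=1/4$ and $\P(X\ge2)=u/(1-u)=1/3$. The derivatives of these two quantities in $m$ are $1/2$ and $4/9$, so (ii) fails for $u$ slightly above $1/4$. We do not know whether $u_0=1/4$ is admissible.
\end{remark}

\section{Negative Binomial Bounds}\label{sec:nb}

The bounds \eqref{MM} use only $\mu$ and $\mu_1$. The next corollary expresses our results in the same terms.

\begin{corollary}\label{nb}
Let $\nu\le\mu/\mu_1$ be a positive integer. Let $N$ be the sum of $\nu$ independent geometric variables on $\N\setminus\{0\}$, each with mean $\mu/\nu$. If $k=t\mu$ is an integer, then
\begin{align*}
\P(S_n\le k)&\le\P(N\le k)&&\text{for }t\le1-1/\nu,\\
\P(S_n\ge k)&\le\min\big\{e,\ 1+Ce^{-\nu(t-1)/2}\big\}\,\P(N\ge k)&&\text{for }t>1+2/\nu.
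\end{align*}
\end{corollary}

When $\mu/\mu_1=\nu$, the variable $N$ is itself a sum with parameters $\mu$ and $\mu_1$. So the first bound is optimal, and the second is optimal up to its prefactor. As $\mu/\nu\to\infty$ the tails of $N$ become gamma tails. For fixed $t\ne1$ and large $\nu$, these are smaller than the bounds \eqref{MM} by a factor asymptotic to $|t-1|\sqrt{2\pi\nu}$.

\begin{proof}
Here we do not shift. By Theorems \ref{lower} and \ref{upper} it suffices to compare $T_n$ with $N$. Write $T_n$ as the sum of $\nu$, of $G_{m_1},\dots,G_{m_n}$, and of $n-\nu$ copies of $B_1$. Transfer mean continuously to the first $\nu$ geometric summands from all the other geometric and Bernoulli summands, until each of the former has mean $M=\mu/\nu-1$. The final sum is $N$.

During a transfer to $G_c$ from $G_{c'}$ we have $c'\le c$, and the logarithmic derivative of the generating function is $(c-c')w^2g_cg_{c'}$. During a transfer from $B_{c'}$ it is $(c+c')w^2g_c/(1+c'w)$. As in \eqref{gf}, the derivative of the distribution function at $l$ is thus a non-negative multiple of $\nabla p_W(l)$. Here $W$ is as in Lemma \ref{mode1}, and $\mu-1\le\E[W]\le\mu+2M$. By that lemma the derivative is non-negative at $l=k$ when $k\le\mu-\mu/\nu$, and non-positive at $l=k-1$ when $k>\mu+2\mu/\nu$.
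\end{proof}

\section{Continuous Setting}\label{sec:cont}

We end with the corresponding sharpening of the bounds of \cite[Section 6]{MM} for sums of variables with log-concave densities.

\begin{theorem}
Let $\mu_1\ge\dots\ge\mu_n>0$ and $\mu=\sum_i\mu_i$. Let $S_n$ range over sums of independent positive variables with log-concave densities and means $\mu_1,\dots,\mu_n$. Let $E_1,\dots,E_n$ be independent standard exponential variables and $T_n=\sum_i\mu_iE_i$. For $x<\mu$,
\[
\sup\P(S_n\le x)=\max_{1\le j\le n}\P\Big(\sum_{i\le j}\mu_iE_i+\sum_{i>j}\mu_i\le x\Big),
\]
and this equals $\P(T_n\le x)$ when $x\le\mu-\mu_1$. For every $x$,
\[
\P(S_n\ge x)\le\min\big\{e,\ 1+Ce^{-(x-\mu)/(2\mu_1)}\big\}\,\P(T_n\ge x).
\]
\end{theorem}

\begin{proof}
For a summand $X_i$ and a large integer $N$, the variable $\lceil NX_i\rceil$ is log-concave on $\N\setminus\{0\}$, because its mass function is the restriction of a convolution of two log-concave functions. Adding an independent Bernoulli variable makes its mean an integer of the form $N\mu_i+O(1)$. Apply Theorem \ref{lower} and Theorem \ref{upper}(i), divide by $N$, and let $N\to\infty$. All limiting sums have continuous distribution functions, so the upper bounds follow. The maximum is approached by taking the first $j$ summands exponential and the others uniform on shrinking intervals centred at their means.
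\end{proof}

\end{document}
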